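# An IV Model for Unordered Choice: The Sharp Testable Implications of Unordered Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Researchers who use an instrument to compare several unordered treatments often assume the unordered monotonicity of Heckman and Pinto (2018). We determine what this assumption implies for the data. With $K\le4$ treatments and an arbitrary instrument, the data are compatible with the model if and only if they satisfy the known inequalities on outcomes and one new family of inequalities on propensity scores. These compare at most $K$ instrument values at a time. With five or more treatments, no test that compares a bounded number of instrument values at a time is sharp. A linear system in the propensity scores gives a sharp characterisation for every $K$, and deciding whether it has a solution is NP-complete. With three treatments, the share and the covariate profile of every response type are point identified.

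## 1. Introduction

Many empirical studies use an instrument to compare treatments that have no natural order, such as fields of study (Kirkeboen et al., 2016) or preschool programmes (Kline and Walters, 2016). For such settings, Heckman and Pinto (2018) extend the monotonicity assumption of Imbens and Angrist (1994) to *unordered monotonicity*: a change in the instrument cannot move some individuals into a treatment while moving others out of it.

Which distributions of the data are consistent with this assumption? For two treatments the answer is known (Balke and Pearl, 1997; Kitagawa, 2015; Coulibaly et al., 2024). For more treatments, Sun (2023) derives inequalities on the outcome distributions but, as Bai et al. (2026) note, does not establish that they are sharp. To our knowledge, the question has remained open.

We answer it with three main results. Let $K$ be the number of treatments and $J$ the number of instrument values.

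First, the problem separates into two parts. Sun's inequalities contain all the information in the outcome, and every remaining restriction concerns the propensity scores alone.

Second, we find these restrictions in closed form when $\min(K,J)\le4$, allowing a continuous instrument when $K\le4$. With three treatments, take any three instrument values and compute the median of each treatment's three propensity scores. The medians must sum to at most one, and nothing else is required. Four treatments require a similar comparison of four instrument values.

Third, four is the exact limit. With five treatments, there are designs with arbitrarily many instrument values that refute the model, yet are compatible with it once any single value is dropped.

These results matter in practice because a design can refute unordered monotonicity before any outcome is measured. With three treatments, for example, the assumption fails whenever two continuous instruments move the propensity scores in linearly independent directions. We also give three complementary results: an identification formula for every response type when $K=3$, a finite-sample test, and the computational complexity of the general problem.

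Our starting point is the analysis of persuasion in Yu (2024). There, monotonicity reduces an event about several potential outcomes to an event about one. This identifies the shares and covariate profiles of latent types, and the model is tested by asking whether a linear system has a nonnegative solution. We apply the same reduction to each treatment indicator, and then ask when the resulting pieces fit together into one population.

The paper relates to three literatures. The first tests instrument validity. Sharp results are available for binary instruments (Kwon and Roth, 2024; Miranda, 2026) and for encouragement designs (Bai et al., 2026), whose restrictions differ from ours. The second profiles latent types (Abadie, 2003; Heckman and Pinto, 2018; Yu, 2024). The third studies couplings of several distributions, and we discuss it in Section 4.1.

The closest work is Kaido and Ponomarev (2025). They give a general characterisation of the implications of any known support restriction. They also show that inequalities based on disjoint events are sharp under a regularity condition involving a perfect graph. We owe the use of perfect graphs in this context to them. Our analysis differs in three ways. The direction of monotonicity is not assumed known. Our graph is built from level sets of the propensity scores, so that it does not involve the outcome. Finally, we derive explicit inequalities for unordered monotonicity and determine exactly for which $K$ and $J$ they are sharp.

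Section 2 describes the model and Section 3 gives the main results. Section 4 discusses related results, continuous instruments and computation. Section 5 works through examples and Section 6 concludes. Proofs are in the Appendix.

## 2. Setup

We observe a real outcome $Y_i$, a treatment $T_i\in\{1,\dots,K\}$ with $K\ge2$, covariates $X_i$, and an instrument $Z_i$. The instrument takes values in a measurable space $\mathcal Z$ with $J\le\infty$ points. Potential treatments are $T_i(z)$ and potential outcomes are $Y_i(t,z)$, with $T_i=T_i(Z_i)$ and $Y_i=Y_i(T_i,Z_i)$.

**Assumption 1** (An IV Model for Unordered Choice).

1. *Exclusion:* $Y_i(t,z)=Y_i(t)$ for all $t$ and $z$.
2. *Exogeneity:* $Z_i$ is independent of $\big((Y_i(t))_t,(T_i(z))_z,X_i\big)$.
3. *Unordered monotonicity:* for all $t,z,z'$, either $\mathbb 1\{T_i(z)=t\}\le\mathbb 1\{T_i(z')=t\}$ almost surely, or the reverse inequality holds almost surely.

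Covariates enter only in Section 3.3. The other results can be applied within a covariate cell. The data are
$$Q_{t,z}(B)=\mathbb P[Y_i\in B,\,T_i=t\mid Z_i=z],\qquad p_t(z)=Q_{t,z}(\mathbb R).$$
We call $p=(p_t(z))$ the *first stage*. For a continuous instrument, we fix a version of $Q$ defined at every $z$.

The data are *compatible* if some model satisfying Assumption 1 has $\mathbb P[Y_i(t)\in B,\,T_i(z)=t]=Q_{t,z}(B)$ for all $t$, $z$ and Borel $B$. They are *compatible on* $A\subseteq\mathcal Z$ if this holds with $A$ in place of $\mathcal Z$.

Nested events are ordered by their probabilities, so the first stage reveals the direction of monotonicity:
$$p_t(z)\le p_t(z')\quad\Longrightarrow\quad\{T_i(z)=t\}\subseteq\{T_i(z')=t\}\ \text{ almost surely}.\tag{2.1}$$

A *response type* on a finite set $A\subseteq\mathcal Z$ is a map $s:A\to\{1,\dots,K\}$. It is *admissible* if $s(z)=t$ and $p_t(z')\ge p_t(z)$ imply $s(z')=t$. Table 1 lists the admissible types for one first stage. The shares follow from Theorem 4 below.

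**Table 1. Admissible types when $p(a)=(0.5,0.3,0.2)$, $p(b)=(0.2,0.7,0.1)$, $p(c)=(0.3,0.1,0.6)$**

| $T_i(a)$ | $T_i(b)$ | $T_i(c)$ | Share |
|:-:|:-:|:-:|:-:|
| 1 | 1 | 1 | 0.2 |
| 2 | 2 | 2 | 0.1 |
| 3 | 3 | 3 | 0.1 |
| 1 | 2 | 1 | 0.1 |
| 2 | 2 | 3 | 0.2 |
| 3 | 2 | 3 | 0.1 |
| 1 | 2 | 3 | 0.2 |

## 3. The Proposed Methodology

We begin with a characterisation that holds for every $K$. We then ask when it has a closed form, profile the response types, and turn to inference.

### 3.1. A Sharp Characterisation for Any Number of Treatments

By (2.1), those who take $t$ at $z$ also take it at any $z'$ with a higher propensity score. This gives the inequalities of Sun (2023), with the direction read from the data:
$$Q_{t,z}(B)\le Q_{t,z'}(B)\quad\text{for all Borel }B,\text{ whenever }p_t(z)\le p_t(z').\tag{3.1}$$
In addition, the shares $\pi_s\ge0$ of the admissible types on a finite set $A$ must solve
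$$\sum_{s:\,s(z)=t}\pi_s=p_t(z)\qquad\text{for all }t\text{ and all }z\in A.\tag{3.2}$$

The two conditions do not interact, for the following reason. Each treatment has a latent rank $V_t$ such that $t$ is chosen when $V_t<p_t(z)$, as in Vytlacil (2002) and Heckman and Pinto (2018). The outcome data restrict only the law of $(Y_i(t),V_t)$, one treatment at a time. The requirement that everyone chooses exactly one treatment restricts only the joint law of the ranks.

**Theorem 1.** *The data are compatible if and only if (3.1) holds and, for every finite $A\subseteq\mathcal Z$, the system (3.2) has a nonnegative solution. For finite $\mathcal Z$, it suffices to take $A=\mathcal Z$.*

### 3.2. Closed-Form Testable Implications

#### 3.2.1. At Most Four Treatments or Four Instrument Values

Fix an instrument value $z$ and a nonempty finite set $C$ of instrument values. Consider the individuals who take $t$ throughout $C$, together with those who take $t$ at $z$ and somewhere in $C$. This group is defined by several potential treatments. By (2.1), its share is nevertheless identified, and equals
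$$m_t(z,C)=\max\Big\{\min_{z'\in C}p_t(z'),\ \min\big\{p_t(z),\max_{z'\in C}p_t(z')\big\}\Big\}.$$
In words, $m_t(z,C)$ is $p_t(z)$ clamped to the range of $p_t$ on $C$. No individual belongs to this group for two different treatments. Hence
$$\sum_{t=1}^K m_t(z,C)\le1\qquad\text{for all }z\text{ and all }C\text{ with }1\le|C|\le3.\tag{3.3}$$
The inequalities with $|C|\le2$ can be written as
$$\sum_{t=1}^K\operatorname{med}\{p_t(z),p_t(z'),p_t(z'')\}\le1\qquad\text{for all }z,z',z''.\tag{3.4}$$
Our main result is that nothing further can be tested in the following designs.

**Theorem 2** (Sharp Testable Implications).

*(a) For all $K$ and $J$, compatible data satisfy (3.1) and (3.3).*

*(b) If $\min(K,J)\le4$, data satisfying (3.1) and (3.3) are compatible.*

*(c) If $\min(K,J)\le3$, then (3.3) can be replaced by (3.4). If $\min(K,J)\le2$, it can be dropped.*

The proof places the level sets of the propensity scores at the vertices of a graph and joins two of them when they overlap. The only obstacles to assembling a population from these sets are odd cycles of length at least five and their complements. Such a configuration needs five treatments and five instrument values.

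#### 3.2.2. Five or More Treatments

One might expect five treatments to require a comparison of five instrument values. In fact no bounded number is enough. A fifth treatment can reveal a group that must switch between two other treatments somewhere along a sequence of instrument values. Ruling out that switch then requires every step of the sequence.

**Theorem 3.** *For every $K\ge5$ and every integer $n\ge1$, there are data with $J=2n+3$ that satisfy (3.1) and are not compatible, but are compatible on every proper subset of $\mathcal Z$.*

Take $n=1$ and repeat instrument values as needed. It follows that (3.1) and (3.3) fail to be sharp for every $K,J\ge5$. Theorems 2 and 3, with the examples of Section 5, give a complete classification.

**Corollary 1.** *Let $h(K)$ be the least $h$ such that compatibility on every set of at most $h$ instrument values implies compatibility. Then $h(2)=2$, $h(3)=3$, $h(4)=4$, and $h(K)=\infty$ for $K\ge5$.*

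### 3.3. Profiling Response Types

Heckman and Pinto (2018) identify the type shares under a rank condition on the response matrix. We show that with three treatments this condition always holds, whatever the finite number of instrument values. The intuition is that a change in the instrument has at most one gaining treatment or at most one losing treatment, so all flows between treatments are known.

Let $K=3$ and $\mathbb E|g(X_i)|<\infty$, and put $\mu_t(z)=\mathbb E[g(X_i)\mathbb 1\{T_i=t\}\mid Z_i=z]$. For $t\ne t'$, let $r$ be the third treatment and define
$$\Lambda_{tt'}(z,z')=\begin{cases}0&\text{if }p_t(z)\le p_t(z')\text{ or }p_{t'}(z')\le p_{t'}(z),\\ \mu_{t'}(z')-\mu_{t'}(z)&\text{otherwise, if }p_r(z')\ge p_r(z),\\ \mu_t(z)-\mu_t(z')&\text{otherwise.}\end{cases}$$

**Theorem 4** (Shares and Profiles). *Let $K=3$, let $\mathcal Z$ be finite, and let Assumption 1 hold. Write $S_i=(T_i(z))_z$. For a nonconstant admissible type $s$, let $z_t$ maximise $p_t$ over $\{z:s(z)\ne t\}$. Then*
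$$\mathbb E[g(X_i)\mathbb 1\{S_i=s\}]=\mathbb E[g(X_i)]-\sum_{t=1}^3\mu_t(z_t)+\sum_{t<t'}\Lambda_{tt'}(z_t,z_{t'}).$$
*For the constant type $s\equiv t$, the left-hand side equals $\mu_t(z)$ at any minimiser $z$ of $p_t$.*

Taking $g=1$ gives the share of type $s$. Dividing by this share, when it is positive, gives $\mathbb E[g(X_i)\mid S_i=s]$. The result does not extend to $K=4$. If $p(z)=(\frac12,\frac12,0,0)$ and $p(z')=(0,0,\frac12,\frac12)$, every coupling of $T_i(z)$ and $T_i(z')$ satisfies unordered monotonicity.

### 3.4. Estimation and Inference

Let $\mathcal Z$ be finite, and suppose that each instrument value has at least $N$ independent observations. With $B$ ranging over intervals, define
$$D_1=\max_{t,z,z'}\min\Big\{\sup_B\,(Q_{t,z}-Q_{t,z'})(B),\ \sup_B\,(Q_{t,z'}-Q_{t,z})(B)\Big\},\qquad D_2=\max_{z,\,1\le|C|\le3}\sum_t m_t(z,C)-1.$$
Let $\hat D_1,\hat D_2$ be the sample analogues, and let $\varepsilon=\sqrt{2\log(2J/\alpha)/N}$.

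**Proposition 1.** *The test that rejects when $\hat D_1>2\varepsilon$ or $\hat D_2>K\varepsilon$ has level $\alpha$ in finite samples. If $\min(K,J)\le4$, it is consistent against every incompatible distribution as $N\to\infty$.*

The test is conservative, but it does not require the direction of monotonicity to be known or estimated.

## 4. Discussion

### 4.1. Comparison with Existing Results on Couplings

Unordered monotonicity holds exactly when $\mathbb P[T_i(z)=T_i(z')]=\sum_t\min\{p_t(z),p_t(z')\}$ for all $z,z'$. That is, every pair of potential treatments must be maximally coupled. Dzhafarov and Kujala (2016) call such a coupling *multimaximal* and show by example that it need not exist. Theorems 1–3, with a constant outcome, describe when it does.

Makur and Singh (2023, 2025) study a related coupling under the condition that the second largest probabilities, summed over categories, do not exceed one. For three distributions this is (3.4), so we regard the first-stage result for $J=3$ as essentially theirs.

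### 4.2. Continuous Instruments

Lee and Salanié (2020) observe that additive random utility does not imply unordered monotonicity. Inequality (3.4) shows how large the gap is.

**Proposition 2.** *Let $\mathcal Z\subseteq\mathbb R^d$ be open, let $p$ be differentiable at $z_0$, and let the data be compatible. Group the nonzero gradients $\nabla p_t(z_0)$ into classes of parallel vectors. Then each class sums to zero. In particular, the Jacobian of $p$ at $z_0$ has rank at most $K/2$.*

A multinomial logit with a separate continuous shifter for each treatment has a Jacobian of rank $K-1$. For $K\ge3$, no model satisfying Assumption 1 can reproduce its first stage.

### 4.3. Computation

There are at most $\min\{(J+1)^{K-1},K^J\}$ admissible types, since each $s^{-1}(t)$ is empty or an upper level set of $p_t$. Thus (3.2) has polynomial size when either $K$ or $J$ is bounded. Otherwise the problem is hard.

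**Proposition 3.** *Given a finite table $p$ of rational propensity scores, deciding whether (3.2) has a nonnegative solution is NP-complete. This remains true when every entry is $0$ or $1/3$.*

## 5. Numerical Illustration

The designs below are hypothetical. In each we take a constant outcome, so that (3.1) holds.

**Three treatments.** In Table 1, each instrument value encourages one treatment. The medians sum to $0.8$, so the design is compatible. Suppose instead that each value discourages one treatment, giving
$$(0.2,0.4,0.4),\qquad(0.4,0.2,0.4),\qquad(0.4,0.4,0.2).$$
Any two values are compatible. The medians sum to $1.2$, so the three together refute the model.

**Four treatments.** Let
$$p(z_0)=(\tfrac13,\tfrac13,\tfrac13,0),\quad p(z_1)=(\tfrac23,0,0,\tfrac13),\quad p(z_2)=(0,\tfrac23,0,\tfrac13),\quad p(z_3)=(0,0,\tfrac23,\tfrac13).$$
Every triple satisfies (3.4) and is therefore compatible. However, $\sum_t m_t(z_0,\{z_1,z_2,z_3\})=4/3$.

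**Five treatments.** Index treatments and instrument values modulo 5. Let $p_z(z)=0.50$, $p_{z+1}(z)=0.44$, and $p_t(z)=0.02$ otherwise.

To check (3.3), note that the sets $\{z':p_t(z')\ge m_t(z,C)\}$ intersect pairwise. If some $m_t$ exceeds $0.44$, its set is a single point lying in all the others, so $\sum_t m_t\le1$. Otherwise at most two of the $m_t$ exceed $0.02$, because a five-cycle has no triangle, and $\sum_t m_t\le0.94$.

Under Assumption 1, however, each of the five events $\{T_i(t-1)=T_i(t)=t\}$ would have probability $0.44$. Consecutive events are disjoint, so at most two can occur, whereas $5\times0.44>2$. Both arguments survive changes of up to $0.005$ in the entries. The failure of the closed form at $K=5$ therefore does not depend on zeros or ties.

## 6. Concluding Remarks

We have characterised the distributions that are compatible with unordered monotonicity. Beyond the known inequalities on outcomes, the assumption restricts only the first stage. These restrictions take a closed form with up to four treatments, and can involve arbitrarily many instrument values with five or more. With three treatments, the assumption also identifies the share and profile of every response type. Less conservative tests of (3.3), and sharp results when monotonicity is imposed only for some pairs of instrument values, are natural next steps.

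## References

Abadie, A. (2003). Semiparametric instrumental variable estimation of treatment response models. *Journal of Econometrics* 113, 231–263.

Bai, Y., S. Huang and M. Tabord-Meehan (2026). Sharp testable implications of encouragement designs. arXiv:2411.09808.

Balke, A. and J. Pearl (1997). Bounds on treatment effects from studies with imperfect compliance. *Journal of the American Statistical Association* 92, 1171–1176.

Chudnovsky, M., N. Robertson, P. Seymour and R. Thomas (2006). The strong perfect graph theorem. *Annals of Mathematics* 164, 51–229.

Chvátal, V. (1975). On certain polytopes associated with graphs. *Journal of Combinatorial Theory, Series B* 18, 138–154.

Coulibaly, M., Y.-C. Hsu, I. Mourifié and Y. Wan (2024). A sharp test for the judge leniency design. Working paper.

Dzhafarov, E. N. and J. V. Kujala (2016). Contextuality-by-Default 2.0: Systems with binary random variables. arXiv:1604.04799.

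Garey, M. R., D. S. Johnson and L. Stockmeyer (1976). Some simplified NP-complete graph problems. *Theoretical Computer Science* 1, 237–267.

Heckman, J. J. and R. Pinto (2018). Unordered monotonicity. *Econometrica* 86, 1–35.

Imbens, G. W. and J. D. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62, 467–475.

Kaido, H. and K. Ponomarev (2025). Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851.

Kirkeboen, L. J., E. Leuven and M. Mogstad (2016). Field of study, earnings, and self-selection. *Quarterly Journal of Economics* 131, 1057–1111.

Kitagawa, T. (2015). A test for instrument validity. *Econometrica* 83, 2043–2063.

Kline, P. and C. R. Walters (2016). Evaluating public programs with close substitutes: The case of Head Start. *Quarterly Journal of Economics* 131, 1795–1848.

Kwon, S. and J. Roth (2024). Testing mechanisms. Working paper.

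Lee, S. and B. Salanié (2020). Treatment effects with targeting instruments. arXiv:2007.10432.

Makur, A. and J. Singh (2023). Doeblin coefficients and related measures. arXiv:2309.08475.

Makur, A. and J. Singh (2025). Bounds on maximal leakage over Bayesian networks. arXiv:2512.04955.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18, 1269–1283.

Miranda, R. E. (2026). On the falsification of instrumental variable models for heterogeneous treatment effects. arXiv:2601.14464.

Payan, C. (1983). Perfectness and Dilworth number. *Discrete Mathematics* 44, 229–230.

Sun, Z. (2023). Instrument validity for heterogeneous causal effects. *Journal of Econometrics* 237, 105523.

Vytlacil, E. (2002). Independence, monotonicity, and latent index models: An equivalence result. *Econometrica* 70, 331–341.

Yu, Z. (2024). A binary IV model for persuasion: Profiling persuasion types among compliers. arXiv:2411.16906.

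## Appendix A. Proofs

We drop the subscript $i$. Relations between events hold almost surely.

### A.1. Proof of Theorem 1

For necessity, intersect both sides of (2.1) with $\{Y(t)\in B\}$ to obtain (3.1). Also by (2.1), $(T(z))_{z\in A}$ is almost surely admissible, and its law solves (3.2). We prove sufficiency in three steps.

*Step 1: ranks for a finite set.* Let $\pi$ solve (3.2) on $A$. Summing over $t$ shows that $\pi$ is a probability distribution. Draw $S$ from $\pi$. Let $L_t=\min\{p_t(z):S(z)=t\}$, with $L_t=1$ if the set is empty.

By admissibility, $S(z)=t$ if and only if $L_t\le p_t(z)$, almost surely. Thus $L_t$ takes values in $E_t=p_t(A)\cup\{1\}$, and $\mathbb P[L_t\le c]=c$ for every $c\in E_t$. Draw $V_t$ uniformly between $L_t$ and the next smaller element of $E_t\cup\{0\}$. Then $V_t$ is uniform on $[0,1]$, and $\{S(z)=t\}=\{V_t<p_t(z)\}$ for $z\in A$.

*Step 2: ranks for all of $\mathcal Z$.* The set $\mathcal M$ of laws on $[0,1]^K$ with uniform marginals is weakly compact. Let $\mathcal M_z\subseteq\mathcal M$ contain the laws that give zero mass to the relatively open set
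$$\bigcup_{t\ne t'}\{v:v_t<p_t(z),\ v_{t'}<p_{t'}(z)\}.$$
Each $\mathcal M_z$ is closed by the portmanteau theorem. By Step 1, finite intersections of the $\mathcal M_z$ are nonempty, so some law belongs to all of them. Draw $V$ from this law.

For each $z$, the events $\{V_t<p_t(z)\}$ are disjoint and their probabilities sum to one, so exactly one occurs. Let $T(z)$ be the least $t$ with $V_t<p_t(z)$, or $1$ if there is none. Then $T(z)$ is jointly measurable in $(V,z)$ and $\{T(z)=t\}=\{V_t<p_t(z)\}$. Unordered monotonicity follows.

*Step 3: outcomes.* Fix $t$. By (3.1), $Q_{t,z}$ depends on $z$ only through $u=p_t(z)$. Call it $H_u$, and set $H_0=0$. For $u\le u'$ in the domain of $H$,
$$H_{u'}-H_u\text{ is a nonnegative measure of mass }u'-u.\tag{A.1}$$
Extend $H$ to the closure of its domain by continuity in total variation, and then linearly across the gaps. Above the largest point $\bar u$ of the closure, set $H_u=H_{\bar u}+(u-\bar u)\delta_{y_0}$ for any outcome value $y_0$. Each extension preserves (A.1).

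Consequently, $(y,u)\mapsto H_u((-\infty,y])$ is the distribution function of a pair whose second coordinate is uniform on $[0,1]$. Given $V$, draw $Y(t)$ from the conditional law of the first coordinate given that the second equals $V_t$, independently across $t$. Then
$$\mathbb P[Y(t)\in B,\,T(z)=t]=H_{p_t(z)}(B)=Q_{t,z}(B).$$
Finally, draw $Z$ independently of everything else. For finite $\mathcal Z$, the argument uses only $A=\mathcal Z$. ∎

### A.2. Three Lemmas on the Level-Set Graph

Fix a finite $A\subseteq\mathcal Z$. The graph $G$ has a vertex $v=(t,c)$ for each treatment $t$ and each positive value $c$ of $p_t$ on $A$. Attach to $v$ the nonempty set $U_v=\{z\in A:p_t(z)\ge c\}$ and the weight $w_v=c-c^-$, where $c^-$ is the next smaller element of $p_t(A)\cup\{0\}$. Two distinct vertices are adjacent when their sets intersect. The weights telescope:
$$\sum_{c:\,z\in U_{(t,c)}}w_{(t,c)}=p_t(z).\tag{A.2}$$

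A *clique* is a set of pairwise adjacent vertices, and a *stable set* is a set of pairwise nonadjacent vertices. We use two published results.

* A graph is perfect if and only if it has no induced subgraph that is an odd cycle of length at least five or the complement of one (Chudnovsky et al., 2006).
* In a perfect graph, every nonnegative weight vector whose total on each clique is at most one is a convex combination of indicator vectors of stable sets (Chvátal, 1975).

**Lemma A.1.** *If $w$ is a convex combination of indicator vectors of stable sets of $G$, then (3.2) has a nonnegative solution on $A$.*

*Proof.* Take a random stable set $I$ with $\mathbb P[v\in I]=w_v$. The sets $U_v$, $v\in I$, are disjoint. By (A.2), the expected number of them containing $z$ is $\sum_t p_t(z)=1$. Hence they partition $A$ almost surely.

Put $S(z)=t$ when the set containing $z$ belongs to a vertex $(t,c)$. Each $S^{-1}(t)$ is empty or an upper level set of $p_t$, so $S$ is admissible. By (A.2), $\mathbb P[S(z)=t]=p_t(z)$. ∎

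**Lemma A.2.** *If $K\le4$ or $|A|\le4$, then $G$ is perfect.*

The case $K\le4$ is an instance of Payan's (1983) theorem on graphs of Dilworth number at most four. We prove both cases together.

*Proof.* Suppose that $G$ has an induced subgraph $H$ that is a cycle of length at least five or the complement of one.

Suppose $U_u\subseteq U_v$ for distinct $u,v\in H$. Then the closed neighbourhood of $u$ in $H$ is contained in that of $v$. All vertices of $H$ have the same degree, so the two neighbourhoods are equal. This cannot happen in such a cycle or its complement. Hence no set $U_v$, $v\in H$, contains another.

Sets belonging to the same treatment are nested. So $H$ has at most one vertex per treatment, and $K\ge5$.

Next, no $U_v$ with $v\in H$ is a singleton, since it would be contained in the set of a neighbour. Each $v\in H$ has two non-neighbours in $H$. Their sets are distinct and have at least two points each, so together they have at least three points, all outside $U_v$. Hence $|A|\ge2+3=5$.

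Thus no such $H$ exists when $K\le4$ or $|A|\le4$. ∎

**Lemma A.3.** *If (3.3) holds and either $K\le4$ or $|A|\le4$, every clique of $G$ has weight at most one. If $K\le3$ or $|A|\le3$, condition (3.4) suffices.*

*Proof.* Fix a clique. Let $c_t$ be the largest $c$ such that $(t,c)$ is in the clique, with $c_t=0$ if there is none. The weight of the clique is at most $\sum_t c_t$. The sets $W_t=\{z\in A:p_t(z)\ge c_t\}$ are nonempty and intersect pairwise.

Say that $(z,C)$ *serves* $t$ if $W_t$ contains $C$, or if $W_t$ contains $z$ and meets $C$. In that case $m_t(z,C)\ge c_t$. If one pair with $|C|\le3$ serves every $t$, then (3.3) gives $\sum_t c_t\le1$.

*Case $|A|\le4$.* If some $W_t=\{z\}$, the pair $(z,\{z\})$ serves every treatment. Otherwise, the two-point sets among the $W_t$ either have a common point $z$, or are the three sides of a triangle $\{z,z',z''\}$. (If there are no two-point sets, take any $z$.)

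With a common point, take $C=A\setminus\{z\}$. A set $W_t$ containing $z$ meets $C$. A set $W_t$ not containing $z$ has at least three points, and so equals $C$.

With a triangle, take $C=\{z',z''\}$. Each $W_t$ meets all three sides, so it contains at least two of the three points and is served.

When $|A|\le3$, these choices have $|C|\le2$.

For the remaining cases, choose $z_{st}\in W_s\cap W_t$ for each pair of treatments.

*Case $K\le3$.* For $K=2$, use $(z_{12},\{z_{12}\})$. For $K=3$, use $(z_{12},\{z_{13},z_{23}\})$. These serve every treatment and have $|C|\le2$.

*Case $K=4$.* For each $t$, mark one of the three pairs $\{s,t\}$ at which $p_t(z_{st})$ is largest. There are six pairs and four marks, so some pair is unmarked. Relabel it $\{1,2\}$, and put $x_t=p_t(z_{12})$. Then
$$x_1\le\max\{p_1(z_{13}),p_1(z_{14})\},\qquad x_2\le\max\{p_2(z_{23}),p_2(z_{24})\}.\tag{A.3}$$
Apply (3.3) with $z=z_{12}$, first to $C=\{z_{13},z_{23},z_{34}\}$ and then to $C=\{z_{14},z_{24},z_{34}\}$. Writing $\wedge$ for the minimum, we obtain
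$$\big(x_1\wedge p_1(z_{13})\big)+\big(x_2\wedge p_2(z_{23})\big)+c_3+\big(x_4\wedge p_4(z_{34})\big)\le1,\tag{A.4}$$
$$\big(x_1\wedge p_1(z_{14})\big)+\big(x_2\wedge p_2(z_{24})\big)+\big(x_3\wedge p_3(z_{34})\big)+c_4\le1.\tag{A.5}$$
In each line, the first two terms are at least $c_1$ and $c_2$. If $x_4\ge p_4(z_{34})$, the last term of (A.4) is at least $c_4$, and we are done. If $x_3\ge p_3(z_{34})$, use (A.5) in the same way.

Otherwise, add the two lines. By (A.3), one of the two terms for treatment 1 equals $x_1$, and the other is at least $c_1$. The same holds for treatment 2. The terms for treatments 3 and 4 sum to $c_3+x_3$ and $x_4+c_4$. Hence $\sum_t x_t+\sum_t c_t\le2$. Since $\sum_t x_t=1$, we have $\sum_t c_t\le1$. ∎

### A.3. Proof of Theorem 2

(a) Condition (3.1) follows from Theorem 1. Define
$$F_t=\bigcap_{z'\in C}\{T(z')=t\}\ \cup\ \Big(\{T(z)=t\}\cap\bigcup_{z'\in C}\{T(z')=t\}\Big).$$
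The events $\{T(\cdot)=t\}$ are nested, so intersections and unions correspond to minima and maxima of probabilities. Hence $\mathbb P[F_t]=m_t(z,C)$. If $F_t$ and $F_{t'}$ both occurred with $t\ne t'$, both treatments would be taken at $z$ or both at some point of $C$. So the $F_t$ are disjoint, and (3.3) follows.

(b) Fix a finite $A$. By Lemmas A.2 and A.3 and Chvátal's theorem, $w$ is a convex combination of indicator vectors of stable sets. Lemma A.1 then gives a solution of (3.2), and Theorem 1 applies.

(c) The first claim follows from the last sentence of Lemma A.3. If $K=2$, then $p_2=1-p_1$, so the two medians sum to one. If $J\le2$, two of $z,z',z''$ coincide, and the medians again sum to one. ∎

### A.4. Proofs of Theorem 3 and Corollary 1

Take a constant outcome, so that (3.1) holds. First let $K=5$ and $\delta=1/(2n)$. The instrument values are $a_0,\dots,a_{2n},b,c$, with
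$$\begin{aligned}p(a_{2k})&=\delta\,(k,\ k,\ n-k,\ n-k,\ 0),&&0\le k\le n,\\ p(a_{2k+1})&=\delta\,(k,\ k+1,\ n-k-1,\ n-k,\ 0),&&0\le k<n,\\ p(b)&=(1-\delta,\,0,\,0,\,0,\,\delta),\\ p(c)&=(0,\,0,\,1-\delta,\,0,\,\delta).\end{aligned}$$

*The data are not compatible.* Suppose they are. By (2.1), $F=\{T(b)=5\}=\{T(c)=5\}$, and this event has probability $\delta>0$. For every $j$, we have $p_1(a_j)\le\frac12\le p_1(b)$ and $p_3(a_j)\le\frac12\le p_3(c)$. So, on $F$, treatments 1 and 3 are never taken at any $a_j$. Neither is treatment 5, since $p_5(a_j)=0$.

Because $p_2(a_0)=0$ and $p_4(a_{2n})=0$, on $F$ we have $T(a_0)=4$ and $T(a_{2n})=2$. Hence, for some $j$, the event $\{T(a_{j-1})=4,\ T(a_j)=2\}$ has positive probability. But at every step either $p_4$ or $p_2$ is unchanged. By (2.1), the set of individuals taking that treatment is then unchanged, which is a contradiction.

*The data are compatible once any value is dropped.* Take $2n$ equally likely individuals. Along the sequence $a_0,\dots,a_{2n}$, individual $j$ switches once, between $a_{j-1}$ and $a_j$. The switch is from 3 to 2 if $j$ is odd, and from 4 to 1 if $j$ is even. This reproduces $p(a_0),\dots,p(a_{2n})$, with nested sets of takers for each treatment.

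We designate one individual to take 5 at $b$ and at $c$, while all others take 1 at $b$ and 3 at $c$. Unordered monotonicity holds provided the designated individual never takes 1 along the sequence (if $b$ is retained) and never takes 3 along it (if $c$ is retained). We choose as follows.

* If $c$ is dropped, designate individual 1. If $b$ is dropped, designate individual 2.
* If $a_0$ is dropped, designate individual 1, who takes 2 at every remaining $a_j$.
* If $a_{2n}$ is dropped, designate individual $2n$, who takes 4 at every remaining $a_j$.
* If $a_j$ is dropped with $0<j<2n$, individuals $j$ and $j+1$ now switch at the same step. Exchange their destinations, so that one moves from 3 to 1 and the other from 4 to 2. This preserves the propensity scores and the nesting. Designate the individual who moves from 4 to 2.

For $K>5$, halve all the scores above and give each new treatment the constant score $1/(2(K-5))$. By (2.1), each new treatment is taken by the same individuals at every instrument value. Removing or adding these individuals shows that compatibility on any subset is unchanged. This proves Theorem 3.

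For Corollary 1, Theorem 2 gives $h(K)\le K$ when $K\le4$. A single instrument value is always compatible, so any violation of (3.1) shows that $h(2)\ge2$. The first two incompatible designs in Section 5 give $h(3)\ge3$ and $h(4)\ge4$. Theorem 3 covers $K\ge5$. ∎

### A.5. Proof of Theorem 4

By exogeneity, $\mu_t(z)=\mathbb E[g(X)\mathbb 1\{T(z)=t\}]$. We first show that
$$\Lambda_{tt'}(z,z')=\mathbb E[g(X)\mathbb 1\{T(z)=t,\ T(z')=t'\}].$$
Consider the move from $z$ to $z'$ and apply (2.1). In the first case of the definition, nobody leaves $t$ or nobody enters $t'$, so the event is null. In the second case, nobody leaves $t'$ or $r$, so the event equals $\{T(z')=t'\}\setminus\{T(z)=t'\}$. In the third case, nobody enters $t$ or $r$, so it equals $\{T(z)=t\}\setminus\{T(z')=t\}$. This proves the claim.

Let $R_t=\{T(z_t)=t\}$. If $S=s$, no $R_t$ occurs. Conversely, suppose $T(z)=t\ne s(z)$ for some $z$. Then $p_t(z)\le p_t(z_t)$, so $R_t$ occurs. Therefore $\{S=s\}$ is the complement of $R_1\cup R_2\cup R_3$.

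Let $t=s(z_1)$, so that $t\ne1$. Since $s(z_t)\ne t$, admissibility gives $p_t(z_t)<p_t(z_1)$. Hence $R_t\subseteq\{T(z_1)=t\}$, which is disjoint from $R_1$. So $R_1\cap R_2\cap R_3$ is null, and inclusion–exclusion gives the formula. The constant types follow directly from (2.1). ∎

### A.6. Proof of Proposition 1

Map $(T,Y)$ to $T+e^Y/(1+e^Y)$. This sends each event $\{T=t,\,Y\in B\}$, with $B$ an interval, to an interval of the real line. For a sample of size $m$, Massart (1990) gives $\mathbb P[\sup|\hat F-F|>x]\le2e^{-2mx^2}$.

Take $x=\varepsilon/2$ and a union bound over $z$. With probability at least $1-\alpha$, we have $|\hat Q_{t,z}(B)-Q_{t,z}(B)|\le\varepsilon$ for all $t$, $z$ and intervals $B$. On this event, $|\hat D_1-D_1|\le2\varepsilon$ and $|\hat D_2-D_2|\le K\varepsilon$.

Intervals determine the order between finite measures on $\mathbb R$. Hence (3.1) is equivalent to $D_1=0$, while (3.3) is equivalent to $D_2\le0$. The level follows from Theorem 2(a). Consistency follows from Theorem 2(b), since $\hat D_k\to D_k$ in probability and $\varepsilon\to0$. ∎

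### A.7. Proof of Proposition 2

Write $\gamma_t=\nabla p_t(z_0)$, so that $\sum_t\gamma_t=0$. Apply (3.4) at the points $z_0+hu_j$, $j=1,2,3$, and let $h\downarrow0$. This gives
$$\sum_t\operatorname{med}\{\gamma_t\cdot u_1,\ \gamma_t\cdot u_2,\ \gamma_t\cdot u_3\}\le0.$$
Fix a class $\Gamma$. Choose $u$ orthogonal to its direction but not to any nonzero gradient outside it. This is possible because a real vector space is not a finite union of proper subspaces.

For any $v$, take $(u_1,u_2,u_3)=(u,-u,\eta v)$ with $\eta>0$ small. The median is zero for $t\in\Gamma$ and equals $\eta\,\gamma_t\cdot v$ for $t\notin\Gamma$. So $\sum_{t\notin\Gamma}\gamma_t\cdot v\le0$ for every $v$. It follows that $\sum_{t\notin\Gamma}\gamma_t=0$, and hence $\sum_{t\in\Gamma}\gamma_t=0$. Each class therefore has at least two members, and there are at most $K/2$ classes. ∎

### A.8. Proof of Proposition 3

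If (3.2) has a nonnegative solution, it has a basic one with at most $KJ$ nonzero entries, which are rationals of polynomial size. Admissibility can be checked in polynomial time, so the problem is in NP.

For hardness, we reduce from graph 3-colourability, which is NP-complete (Garey et al., 1976). Given a graph, create treatments $(u,c)$ and $(e,c)$ for each vertex $u$, edge $e$ and colour $c\in\mathbb Z_3$. Create the following instrument values:

* for each vertex $u$, a value $z_u$ with score $1/3$ on each of $(u,0),(u,1),(u,2)$;
* for each edge $e=\{u,v\}$ and colour $c$, a value $z_{e,c}$ with score $1/3$ on each of $(u,c),(v,c),(e,c)$.

All other scores are zero.

Suppose (3.2) has a solution, and take a type $s$ with $\pi_s>0$. Then $s(z_u)=(u,\chi(u))$ for some colouring $\chi$. If an edge $e=\{u,v\}$ had $\chi(u)=\chi(v)=c$, admissibility would force $s(z_{e,c})$ to equal both $(u,c)$ and $(v,c)$. So $\chi$ is a proper colouring.

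Conversely, let $\chi$ be a proper colouring. For $\theta\in\mathbb Z_3$, define $s_\theta(z_u)=(u,\chi(u)+\theta)$. Define $s_\theta(z_{e,c})=(u,c)$ if an endpoint $u$ of $e$ has $\chi(u)+\theta=c$, and $s_\theta(z_{e,c})=(e,c)$ otherwise. These three types are well defined and admissible, and equal weights on them solve (3.2). ∎
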